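# The price of adaptation in indirect Gaussian sequence space models with convex constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an indirect Gaussian sequence space model with an arbitrary linear operator and a loss given by an arbitrary seminorm. For every nested family of convex parameter classes we determine, up to absolute constants, all rates that a single estimator can attain simultaneously. There are only two obstructions: the minimax risk of each class, and a two-point testing bound for each pair of classes. Families that are not nested incur one more logarithmic term, which cannot be removed in general. The proof rests on a concentration theorem: over any convex class, the minimax quantiles of the loss are of the order of the minimax risk plus a modulus of continuity. For symmetric classes we also bound the minimax risk on both sides by entropy numbers. Finally, for Hilbert space losses, a negligible modulus permits adaptation with the exact minimax constant.

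*Keywords:* inverse problems, minimax theory, adaptation, modulus of continuity, reverse hypercontractivity.

## 1 Introduction

Regularising a statistical inverse problem requires a tuning parameter whose best value depends on the unknown solution. What a data-driven choice costs varies from one problem to the next. For Sobolev classes and quadratic loss it costs nothing, even in the constant (Efromovich and Pinsker, 1984; Cavalier and Tsybakov, 2002). It costs a logarithmic factor for the value of a function at a point (Lepski, 1990), and also for analytic signals in severely ill-posed problems (Tsybakov, 2000). These facts were established separately, by arguments tied to the operator, the loss and the classes.

We observe
$$Y_j=(A\theta)_j+\sqrt\varepsilon\,\xi_j,\qquad j\in\mathbb N, \tag{1.1}$$
where $A$ is a known linear operator, $\varepsilon>0$ is the noise level and the $\xi_j$ are independent and standard normal. For a diagonal operator and the $\ell^2$-loss, Johannes, Simoni and Schenk (2015) construct a hierarchical prior whose Bayes estimator attains oracle and minimax rates without a logarithmic loss. Their assumptions exclude exponentially decaying eigenvalues. Related Bayesian procedures are studied by Knapik et al. (2016), Gao and Zhou (2016), Belitser (2017) and Johannes and Loizeau (2021). Spectral methods under weak conditions on the eigenvalues are treated by Golubev (2010) and Li and Werner (2023). This literature leads to a general question: given an operator, a loss and a family of classes, when is adaptation free, and what is its price otherwise?

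Our main contribution answers this question for all nested families of convex classes. Let $R(K)$ be the minimax risk over $K$ for the loss $\|\cdot\|$, and let
$$\omega_{K,K'}(t):=\sup\{\|\theta-\theta'\|:\ \theta\in K,\ \theta'\in K',\ |A(\theta-\theta')|^2\le t\} \tag{1.2}$$
be the modulus of continuity between two classes, where $|\cdot|$ is the norm of $\ell^2$. Theorem 4.1 shows that one estimator has risk of order at most $r_\alpha$ on every class $K_\alpha$ **if and only if**
$$R(K_\alpha)\lesssim r_\alpha\qquad\text{and}\qquad \omega_{K_\alpha,K_\beta}\big(\varepsilon\log(e\,r_\beta/r_\alpha)\big)\lesssim r_\beta\quad\text{whenever } r_\alpha\le r_\beta .$$
The constants are absolute, and the family may be infinite. No diagonal structure, rate of decay or near-optimality of linear estimators is assumed. Thus, once the non-adaptive risks are known, the price of adaptation is always determined by pairs of points.

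For a single linear functional, the minimax risk is itself of the order of the modulus (Donoho, 1994), and the theory of adaptation is due to Cai and Low (2005). The necessity of our second condition is essentially the constrained risk inequality of Brown and Low (1996). For a general norm the risk can be far larger than the modulus, and the new part is sufficiency. The general selection rules of Lepski (1991) and Goldenshluger and Lepski (2013) require majorants for the stochastic errors of the given estimators. The model selection theory of Birgé (2006) concerns losses of Hellinger type.

The closest earlier work known to us is Juditsky and Nemirovski (2022). They treat finite unions of convex sets and general seminorms by testing convex hypotheses. They work at a fixed confidence level, start from estimators that already have this confidence, and obtain optimality up to logarithmic factors. We use their tests, combined with the selection rule of Birgé (2006).

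To reach an exact criterion for the expected loss, one needs very high confidence without inflating the risk. Splitting the sample and taking a median does not provide this. We instead run one estimator on many noisy copies of the same data. Reverse hypercontractivity shows that a short list of the outputs contains an accurate one with very high probability. This gives the concentration result, Theorem 3.3, which determines the minimax quantiles (see Ma, Verchand and Samworth, 2024) of every convex problem of the form (1.1) in terms of its risk and its modulus.

Section 2 fixes the setting. Section 3 treats a single class, and Section 4 treats adaptation. Proofs are collected in the appendix.

## 2 Basic model assumptions

The parameter belongs to a real vector space $\mathbb V$ that is separable for a seminorm $\|\cdot\|$. The linear map $A:\mathbb V\to\ell^2$ need not be bounded or injective. We write $\langle\cdot,\cdot\rangle$ for the inner product of $\ell^2$. Estimators are Borel measurable and may be randomised, and classes are non-empty. The letters $c,C$ and the signs $\lesssim,\asymp$ refer to absolute constants, except in the illustrations.

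For $K\subset\mathbb V$ put
$$R(K):=\inf_{\hat\theta}\sup_{\theta\in K}\mathbb E_\theta\|\hat\theta-\theta\|,\qquad \omega_K:=\omega_{K,K}.$$
Let $Q(K)$ be the infimum of all $\rho>0$ such that every finite set $F\subset K$ admits an estimator with $P_\theta(\|\hat\theta-\theta\|>\rho)\le1/8$ for all $\theta\in F$. We use three elementary facts.

*Scaling.* Let $K$ be convex, $\theta^\circ\in K$ and $\lambda\ge1$. If $Y$ has noise level $\lambda\varepsilon$, then $A\theta^\circ+(Y-A\theta^\circ)/\sqrt\lambda$ is an observation with noise level $\varepsilon$ of the parameter $\theta^\circ+(\theta-\theta^\circ)/\sqrt\lambda\in K$. Hence multiplying the noise level by $\lambda$ multiplies $R(K)$, $Q(K)$ and the minimax root mean squared error by at most $\sqrt\lambda$. Contracting towards a common point of two intersecting convex sets gives likewise
$$\omega_{K,K'}(\lambda t)\le\sqrt\lambda\;\omega_{K,K'}(t). \tag{2.1}$$

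*Splitting.* Let $\zeta$ be an independent standard normal sequence and $0<\eta<1$. Then
$$Y':=Y+\sqrt{\varepsilon\eta/(1-\eta)}\,\zeta,\qquad Y'':=Y-\sqrt{\varepsilon(1-\eta)/\eta}\,\zeta \tag{2.2}$$
are independent observations with noise levels $\varepsilon/(1-\eta)$ and $\varepsilon/\eta$.

*Two points.* For every event $S$ the Cauchy–Schwarz inequality gives
$$P_{\theta'}(S)^2\le P_\theta(S)\exp\big(|A(\theta-\theta')|^2/\varepsilon\big). \tag{2.3}$$
Apply this to $S=\{\|\hat\theta-\theta\|>\rho\}$. Since $(7/8)^2>e/8$, we obtain the first of the following inequalities, and the second is Markov's:
$$\tfrac12\,\omega_K(\varepsilon)\le Q(K)\le 8\sup_{F\subset K\text{ finite}}R(F)\le 8R(K). \tag{2.4}$$

## 3 Optimal rate over a convex class

### 3.1 Lists and tests

The first step replaces an estimator by a list of candidates.

**Lemma 3.1.** *Let $K$ be convex and $\rho>Q(K)$. From an observation with noise level $2\varepsilon$ one can generate random elements $u_1,u_2,\dots$ of a fixed countable subset of $K$ such that $\nu:=\min\{n:\|u_n-\theta\|\le9\rho\}$ satisfies $\mathbb E_\theta\,\nu\le4$ for all $\theta\in K$.*

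We now describe the procedure used throughout. Let $(K_a)$ be a countable family of convex sets. Fix radii $\rho_a>Q(K_a)$ with $\rho_{\min}:=\inf_a\rho_a>0$, and real numbers $H_{ab}=-H_{ba}$. The number $H_{ab}$ plays the role of prior log-odds in favour of $K_a$ against $K_b$. Split the data by (2.2) with $\eta=1/2$.

1. From $Y'$ generate the list of Lemma 3.1 for each class. For $\gamma=(a,n)$ let $u_\gamma$ be the $n$-th candidate of the class $K_a$. Define the convex cell $D_\gamma:=\{\vartheta\in K_a:\|\vartheta-u_\gamma\|\le9\rho_a\}$.

2. For two indices $\gamma,\gamma'$ let $v=v_{\gamma\gamma'}$ be the element of minimal norm in the closure of $AD_{\gamma'}-AD_\gamma$. Every element $d$ of this convex set satisfies $\langle v,d\rangle\ge|v|^2$. So there is a number $m$ with $\langle v,A\vartheta\rangle\le m-|v|^2/2$ on $D_\gamma$ and $\langle v,A\vartheta\rangle\ge m+|v|^2/2$ on $D_{\gamma'}$. Put $T_{\gamma\gamma'}:=(\langle v,Y''\rangle-m)/(2\varepsilon)$, choosing the numbers $m$ so that $T_{\gamma'\gamma}=-T_{\gamma\gamma'}$. We say that $\gamma'=(b,n')$ *beats* $\gamma=(a,n)$ if
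$$T_{\gamma\gamma'}\ge H_{ab}+4\log(n'/n).$$
In every pair, at least one index beats the other.

3. Put $\operatorname{crit}(\gamma):=\sup\{\|u_\gamma-u_{\gamma'}\|:\gamma'\text{ beats }\gamma\}$. Let $\hat\gamma$ be the first index, in a fixed enumeration, with $\operatorname{crit}(\hat\gamma)\le\inf_\gamma\operatorname{crit}(\gamma)+\rho_{\min}$. The estimator is $\hat\theta:=u_{\hat\gamma}$.

Only countably many cells can occur, so $\hat\theta$ is measurable.

**Proposition 3.2.** *Let $\theta\in K_a$ and $x\ge1$. Let $(q_b)$ satisfy $\sum_be^{-q_b}\le1$, and put $t_b:=49x+16q_b-8H_{ab}$. With $P_\theta$-probability at least $1-6e^{-x}$,*
$$\|\hat\theta-\theta\|\le19\rho_a+\sup_{b:\,t_b>0}\big\{9\rho_b+\omega_{K_a,K_b}(\varepsilon t_b)\big\}.$$

### 3.2 Concentration of the loss

**Theorem 3.3 (Minimax quantiles).** *Let $K$ be convex. Then $R(K)\asymp Q(K)\asymp\sup_{F\subset K\text{ finite}}R(F)$. If $R(K)<\infty$, the following also hold.*

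*(i) There is an estimator such that for all $x\ge1$*
$$\sup_{\theta\in K}P_\theta\Big(\|\hat\theta-\theta\|>C\big[R(K)+\omega_K(\varepsilon x)\big]\Big)\le e^{-x}.$$

*(ii) If $x\ge3$ and some estimator satisfies $\sup_{\theta\in K}P_\theta(\|\hat\theta-\theta\|>t)\le e^{-x}$, then $t\ge c\,[R(K)+\omega_K(\varepsilon x)]$.*

For $K=\mathbb V=\mathbb R^n$ and $A$ the identity, part (i) reduces to Gaussian concentration for a norm. In general the confidence level enters only through the modulus. A median of estimators would replace the bracket by $\sqrt x\,R(K)$, which can be much larger.

### 3.3 Minimax rate

When the loss is $|A\,\cdot\,|$, the minimax rate is determined by metric entropy (Le Cam, 1973; Yang and Barron, 1999; Neykov, 2023). The next result gives a counterpart for inverse problems. For $l\ge0$ put $B_l:=\{\theta\in K:|A\theta|^2\le2^l\varepsilon\}$ and $M_l:=2^{2^l-1}$. Let $\mathfrak e_l$ be the infimum of all $\rho$ such that $B_l$ can be covered by $M_l$ balls of $\|\cdot\|$-radius $\rho$.

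**Theorem 3.4 (Entropy bounds).** *If $K=-K$ is convex, then*
$$c\,\sup_{l\ge0}\mathfrak e_l\le R(K)\le C\sum_{l\ge0}\mathfrak e_l .$$

For $K=\mathbb V=\mathbb R^n$ these are the dual forms of the classical Sudakov and Dudley bounds. The two sides have the same order when $\mathfrak e_l$ decays geometrically away from its maximum, as it does for Sobolev ellipsoids with polynomially decaying eigenvalues. If the entropy numbers of $K$ decay polynomially, the two sides differ by at most a logarithmic factor.

## 4 Data-driven estimation

Consider a family $(K_\alpha)$, indexed by an arbitrary set, with target rates $r=(r_\alpha)$. Write $\omega_{\alpha\beta}:=\omega_{K_\alpha,K_\beta}$. A *chain* is a family that is totally ordered by inclusion.

**Assumption A.** *The classes are convex and any two of them intersect. The rates are finite and $\inf_\alpha r_\alpha>0$. For every $t>0$, the classes with $t<r_\alpha\le2t$ can be divided into at most $w$ chains.*

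A nested family has $w=1$, and a family of $J$ classes has $w\le J$. For $p\ge1$ the best constant with which the target rates can be attained is
$$\mathcal A_p(r):=\inf_{\hat\theta}\,\sup_\alpha\,\sup_{\theta\in K_\alpha}\frac{(\mathbb E_\theta\|\hat\theta-\theta\|^p)^{1/p}}{r_\alpha}.$$
We compare it with
$$\Gamma_p(r,w):=\sup_\alpha\frac{R(K_\alpha)}{r_\alpha}\ \vee\ \sup_{r_\alpha\le r_\beta}\frac{\omega_{\alpha\beta}\big(\varepsilon\,[\,p\log(e\,r_\beta/r_\alpha)+\log w\,]\big)}{r_\beta}.$$

**Theorem 4.1 (Attainable rates).** *Under Assumption A, for all $p\ge1$ and $\varepsilon>0$,*
$$c\,\Gamma_p(r,1)\le\mathcal A_p(r)\le C\,\Gamma_p(r,w).$$
*In particular, $\mathcal A_p(r)\asymp\Gamma_p(r,1)$ for every nested family of convex classes.*

By (2.1), the two bounds never differ by more than a factor of order $\sqrt{\log(ew)}$. This factor can occur. Take the $w$ coordinate axes of $\mathbb R^w$, the identity operator, the maximum norm and $r_\alpha=\sqrt\varepsilon$. Then $\Gamma_1(r,1)\asymp1$, whereas Fano's inequality gives $\mathcal A_1(r)\gtrsim\sqrt{\log w}$.

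For symmetric classes the criterion can be solved explicitly.

**Corollary 4.2 (Price of adaptation).** *Let $(K_\alpha)$ be a chain of symmetric convex classes with finite minimax risks. Suppose it has a smallest member $K_0$, and $R(K_0)>0$. Put*
$$r^\star_\alpha:=R(K_\alpha)+\omega_{K_\alpha}\Big(\varepsilon\log\frac{e\,R(K_\alpha)}{R(K_0)}\Big).$$
*There is an estimator with risk at most $Cr_\alpha^\star$ on every $K_\alpha$. Conversely, an estimator with maximal risk at most $M\,R(K_0)$ on $K_0$ has maximal risk at least $c\,r^\star_\alpha/M$ on every $K_\alpha$.*

**Illustration 1.** Let $(A\theta)_j=\lambda_j\theta_j$ with the $\ell^2$-loss, and let $K=\{\theta:\sum_j\theta_j^2/\mathfrak a_j\le1\}$. Then $\omega_K(t)^2\asymp\sup_j[\mathfrak a_j\wedge t\lambda_j^{-2}]$. We form a chain by varying the smoothness $s>0$. As $K_0$ we take the unit segment of the first axis, so that $R(K_0)\asymp\sqrt\varepsilon$. For fixed $s$ and $a>0$, the classical minimax rates and Corollary 4.2 give the following orders.

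| Case | $\mathfrak a_j$ | $\lambda_j^2$ | $R(K)^2$ | $(r^\star)^2$ |
|---|---|---|---|---|
| [P-P] | $j^{-2s}$ | $j^{-2a}$ | $\varepsilon^{2s/(2s+2a+1)}$ | unchanged |
| [E-P] | $e^{1-j^{2s}}$ | $j^{-2a}$ | $\varepsilon\lvert\log\varepsilon\rvert^{(2a+1)/(2s)}$ | unchanged |
| [P-E] | $j^{-2s}$ | $e^{-j^{2a}}$ | $\lvert\log\varepsilon\rvert^{-s/a}$ | unchanged |
| [E-E] | $e^{-2s(j-1)}$ | $e^{-2aj}$ | $\varepsilon^{s/(s+a)}$ | $(\varepsilon\lvert\log\varepsilon\rvert)^{s/(s+a)}$ |

The first three cases are those of Johannes, Simoni and Schenk (2015). The last recovers the logarithmic loss found by Tsybakov (2000). Oracle inequalities are covered as well, because the sublevel sets of the oracle rate $\min_m[\sum_{j>m}\theta_j^2\vee\varepsilon\sum_{j\le m}\lambda_j^{-2}]$ are convex and nested. $\square$

We turn to exact constants. Suppose now that $\|\cdot\|$ comes from an inner product $(\cdot,\cdot)$, and let $S_\alpha$ be the minimax root mean squared error over $K_\alpha$.

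**Theorem 4.3 (Exact adaptation).** *Let $K_1,\dots,K_J$ be pairwise intersecting convex classes with $0<S_\alpha<\infty$. Suppose that*
$$\kappa:=\max_{S_\alpha\le S_\beta}\ \frac{\omega_{\alpha\beta}\big(\varepsilon\log(eJ)\log(eS_\beta/S_\alpha)\big)}{S_\beta}\le1 .$$
*Then there is an estimator such that for all $\alpha$*
$$\sup_{\theta\in K_\alpha}\big(\mathbb E_\theta\|\hat\theta-\theta\|^2\big)^{1/2}\le(1+C\kappa^{2/3})\,S_\alpha .$$

**Corollary 4.4.** *Let $\mathbb V$ be a Hilbert space and $A$ bounded. Let $(K_\alpha)$ be a fixed family of pairwise intersecting convex subsets of a ball, whose covering numbers in the Hausdorff distance grow at most polynomially. Suppose that, as $\varepsilon\to0$,*
$$\liminf\ \inf_\alpha \frac{S_\alpha}{\sqrt\varepsilon}>0\qquad\text{and}\qquad\sup_{\alpha,\beta}\frac{\omega_{\alpha\beta}(\varepsilon\log^2\varepsilon)}{S_\alpha\vee S_\beta}\to0 .$$
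*Then there are estimators whose maximal root mean squared error on $K_\alpha$ is $(1+o(1))S_\alpha$, uniformly in $\alpha$.*

**Illustration 2.** Put $\|\theta\|_s^2:=\sum_jj^{2s}\theta_j^2$ and use the $\ell^2$-loss. Let $A$ be any operator, diagonal or not, with $|A\theta|\asymp\|\theta\|_{-a}$ for some $a\ge0$. Let $K_s$ be the unit ball of $\|\cdot\|_s$, with $s$ in a compact subset of $(0,\infty)$. The map $s\mapsto K_s$ is Lipschitz for the Hausdorff distance. For $s\le s'$, interpolation gives $\omega_{ss'}(t)\lesssim t^{s/(2s+2a)}$, while Assouad's lemma gives $S_s\gtrsim\varepsilon^{s/(2s+2a+1)}$. So Corollary 4.4 applies. The same holds for any pairwise intersecting convex subsets of these balls that depend Hölder continuously on finitely many parameters and retain this lower bound. No formula for the minimax constant is needed. $\square$

**Remark (Bayes estimators).** Consider finitely many compact classes in a Hilbert space, with $A$ bounded. The problem defining $\mathcal A_2(r)$ then has compact parameter and action spaces, a continuous loss, and a model that is continuous in total variation. By the minimax theorem of Wald (1950), there is a least favourable prior on the pairs $(\alpha,\theta)$, and a minimax rule that is Bayes for it. This Bayes rule is unique: it is the posterior mean after reweighting the prior by $r_\alpha^{-2}$. Hence, in this setting, the bounds of Theorem 4.1 with $p=2$ and of Theorem 4.3 are attained by the Bayes estimator of a hierarchical prior, which depends on $\varepsilon$.

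**Conclusions and perspectives.** For nested convex classes, adaptive estimation in a linear inverse problem reduces to non-adaptive estimation and a two-point calculation. The results are statistical, and we make no claim about computing time. Three gaps remain. For families that are not nested, the term $\log w$ is needed in some cases, and we have no exact criterion. The entropy bounds need not match. Finally, the operator and the noise level are assumed known.

## A Appendix: Proofs of Section 3

**Proof of Lemma 3.1.** We first construct an estimator $\delta$ for the noise level $8\varepsilon$, with countably many values in $K$, such that
$$P_\theta(\|\delta-\theta\|\le9\rho)\ge1/2\qquad\text{for all }\theta\in K. \tag{A.1}$$
Let $(\theta_k)$ be dense in $K$ for the seminorm $\|\cdot\|+|A\cdot|$. Since $3\rho>\sqrt8\,Q(K)$, scaling provides for each $n$ an estimator $\delta_n$ with $P_{\theta_k}(\|\delta_n-\theta_k\|\le3\rho)\ge7/8$ for all $k\le n$. Let $f_{k,n}(y)$ be the probability of the event $\{\|\delta_n-\theta_k\|\le3\rho\}$ given the observation $y$. Then $f_{k,n}+f_{l,n}\le1$ whenever $\|\theta_k-\theta_l\|>6\rho$.

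All the laws $P_\theta$ are equivalent to $P_0$. Along a diagonal subsequence, each $f_{k,n}$ converges in the weak-star topology of $L^\infty(P_0)$ to a function $f_k$ with values in $[0,1]$. The limits satisfy the same pairwise inequalities almost everywhere, and $\mathbb E_{\theta_k}f_k\ge7/8$. Hence $P_{\theta_k}(f_k>1/2)\ge3/4$.

Put $\delta(y):=\theta_l$ for the least $l$ with $f_l(y)>1/2$, and $\delta(y):=\theta_1$ if there is none. On the event $\{f_k>1/2\}$ we have $\|\delta-\theta_k\|\le6\rho$ almost surely. Given $\theta\in K$, choose $k$ such that $\|\theta-\theta_k\|\le3\rho$ and the total variation distance between $P_\theta$ and $P_{\theta_k}$ is at most $1/4$. This proves (A.1).

Next we use the reverse hypercontractive inequality of Borell (1982). Let $\xi,\zeta$ be independent standard normal vectors, let $f\ge0$, and put $g(\xi):=\mathbb E[f(\tau\xi+\sqrt{1-\tau^2}\,\zeta)\mid\xi]$. Then
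$$(\mathbb E g^{s})^{1/s}\ge(\mathbb Ef^{s'})^{1/s'}\qquad\text{for non-zero } s<s'<1 \text{ with } \tau^2\le\frac{1-s'}{1-s}.$$
For $\tau=s'=1/2$ and $s=-1$ this reads
$$\mathbb E[1/g]\le(\mathbb E\sqrt f)^{-2}. \tag{A.2}$$
For bounded $f$, (A.2) extends to infinite sequences: condition $f$ on finitely many coordinates, and apply martingale convergence and Fatou's lemma.

Write the given observation as $Y'=A\theta+\sqrt{2\varepsilon}\,\xi$. Draw independent standard normal sequences $\zeta^1,\zeta^2,\dots$ and put
$$u_n:=\delta\big(Y'+\sqrt{6\varepsilon}\,\zeta^n\big)=\delta\Big(A\theta+\sqrt{8\varepsilon}\,\big(\tfrac12\xi+\tfrac{\sqrt3}2\zeta^n\big)\Big).$$
Let $f(z)$ be the indicator of the event $\|\delta(A\theta+\sqrt{8\varepsilon}\,z)-\theta\|\le9\rho$. Given $\xi$, the index $\nu$ is geometric with success probability $g(\xi)$. By (A.1) and (A.2), $\mathbb E_\theta\nu=\mathbb E[1/g]\le4$. $\square$

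**Proof of Proposition 3.2.** Let $\nu$ be the index of Lemma 3.1 for the class $K_a$, and put $\gamma^*:=(a,\nu)$. Then $\theta\in D_{\gamma^*}$ and $P_\theta(\nu>e^x)\le4e^{-x}$.

Condition on all the lists, which are independent of $Y''$. For $\gamma'=(b,n')$ and $v=v_{\gamma^*\gamma'}$, the statistic $T_{\gamma^*\gamma'}$ is normal with mean at most $-|v|^2/(4\varepsilon)$ and variance $|v|^2/(2\varepsilon)$. Hence $\mathbb E\exp(T_{\gamma^*\gamma'}/2)\le\exp(-|v|^2/(16\varepsilon))$. Markov's inequality gives
$$P_\theta(\gamma'\text{ beats }\gamma^*\mid\text{lists})\le\exp\Big(-\frac{|v|^2}{16\varepsilon}-\frac{H_{ab}}2\Big)\Big(\frac{\nu}{n'}\Big)^2 .$$
Sum this over those $\gamma'$ for which $|v|^2/(16\varepsilon)+H_{ab}/2>3x+q_b$. On the event $\{\nu\le e^x\}$ the sum is at most $\sum_{b,n'}e^{-x-q_b}(n')^{-2}\le2e^{-x}$.

Therefore, with probability at least $1-6e^{-x}$, every $\gamma'=(b,n')$ that beats $\gamma^*$ satisfies
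$$|v|^2\le\varepsilon(48x+16q_b-8H_{ab})<\varepsilon t_b .$$
For such an index we have $t_b>0$, and there are $\vartheta\in D_{\gamma^*}$ and $\vartheta'\in D_{\gamma'}$ with $|A(\vartheta-\vartheta')|^2\le\varepsilon t_b$. It follows that
$$\|u_{\gamma^*}-u_{\gamma'}\|\le9\rho_a+9\rho_b+\omega_{K_a,K_b}(\varepsilon t_b).$$
This bounds $\operatorname{crit}(\gamma^*)$. One of $\hat\gamma$ and $\gamma^*$ beats the other, so
$$\|u_{\hat\gamma}-u_{\gamma^*}\|\le\operatorname{crit}(\hat\gamma)\vee\operatorname{crit}(\gamma^*)\le\operatorname{crit}(\gamma^*)+\rho_a .$$
Adding $\|u_{\gamma^*}-\theta\|\le9\rho_a$ completes the proof. $\square$

**Proof of Theorem 3.3.** Write $Q=Q(K)$. If $Q=0$, then (2.4) and (2.1) show that $K$ has diameter zero, and all claims are trivial. If $Q=\infty$, the first claim follows from (2.4).

Otherwise apply Proposition 3.2 to the single class $K$, with $\rho=2Q$ and $q=0$. By (2.1) and (2.4), with probability at least $1-6e^{-x}$,
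$$\|\hat\theta-\theta\|\le56Q+7\omega_K(\varepsilon x)\le70\sqrt x\,Q .$$
Integrating the tail gives $R(K)\lesssim Q$, and (2.4) then yields the first claim. Replacing $x$ by $x+2\le3x$ in the first inequality of the display proves (i).

For (ii), note that $e^{-x}<1/8$, so $t\ge Q\gtrsim R(K)$. Suppose that $\theta,\theta'\in K$ satisfy $|A(\theta-\theta')|^2\le\varepsilon x/2$ and $\|\theta-\theta'\|>2t$. Then (2.3), applied to $S=\{\|\hat\theta-\theta\|>t\}$, gives $(1-e^{-x})^2\le e^{-x/2}$. This is false for $x\ge3$. Hence $\omega_K(\varepsilon x)\le\sqrt2\,\omega_K(\varepsilon x/2)\le2\sqrt2\,t$. $\square$

**Proof of Theorem 3.4.** By symmetry $\mathfrak e_0=\sup_{\theta\in B_0}\|\theta\|$. Consequently
$$\|\theta\|\le\mathfrak e_0\,\big(1\vee|A\theta|/\sqrt\varepsilon\big)\qquad\text{for all }\theta\in K. \tag{A.3}$$

*Lower bound.* For $l\le2$ we have $\mathfrak e_l\le2\mathfrak e_0\le2\omega_K(\varepsilon)\lesssim R(K)$. Let $l\ge3$ and $\rho<\mathfrak e_l$. Then $B_l$ contains $M_l$ points at mutual distances greater than $\rho$. Divide them by $4$. The corresponding laws have Kullback–Leibler divergence from $P_0$ at most $2^l/32\le(\log M_l)/16$. By Fano's inequality, every rule for identifying the point errs with average probability at least $1-1/16-1/7>1/2$. Hence $R(K)\ge\rho/16$.

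*Upper bound.* Call a random element $X$ of $K$ with finitely many values *admissible* if
$$\mathbb E\exp\langle v,AX\rangle\le\exp(\varepsilon|v|^2/2)\qquad\text{for all }v\in\ell^2 .$$
Conditional expectations of an admissible $X$ are admissible, by convexity of $K$ and Jensen's inequality. The choice $v=Az/\varepsilon$ shows that
$$P(X=z)\le\exp\big(-|Az|^2/(2\varepsilon)\big). \tag{A.4}$$

By Theorem 3.3 it suffices to bound $R(F)$ for finite $F\subset K$. By the minimax theorem for finite parameter and action spaces, it is enough to bound the average risk of a posterior draw under an arbitrary prior on $F$. So let $\vartheta$ follow such a prior, and let $\vartheta'$ be drawn from the posterior given $Y$. The pairs $(\vartheta,Y)$ and $(\vartheta',Y)$ have the same law. Hence both $(Y-A\vartheta)/\sqrt\varepsilon$ and $(Y-A\vartheta')/\sqrt\varepsilon$ are standard normal sequences. By the Cauchy–Schwarz inequality, $X:=(\vartheta-\vartheta')/2\in K$ is admissible. It remains to show that $\mathbb E\|X\|\lesssim\sum_l\mathfrak e_l$ for every admissible $X$.

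Suppose $X$ takes at most $M_l+1\le2^{2^l}$ values, where $l\ge1$. Its values $z$ with $|Az|^2\le8\cdot2^l\varepsilon$ lie in $4B_{l-1}$. Being finite in number, they can be divided into at most $M_{l-1}$ groups of diameter at most $8\mathfrak e_{l-1}$. Put all other values into one further group $G$. By (A.3), (A.4) and the inequality $te^{-t^2/4}\le1$,
$$\mathbb E\big[\|X\|\mathbb 1_{\{X\in G\}}\big]\le\mathfrak e_0\,2^{2^l}e^{-2\cdot2^l}\le\mathfrak e_0\,e^{-2^l}.$$
Let $X'$ be the conditional expectation of $X$ given its group. It is admissible, takes at most $M_{l-1}+1$ values, and satisfies
$$\mathbb E\|X-X'\|\le8\mathfrak e_{l-1}+2\mathfrak e_0e^{-2^l}.$$

Iterate this step until at most two values remain. For such a variable, (A.4) gives $\mathbb E|AX|^2\le2\varepsilon\log2$, and (A.3) gives $\mathbb E\|X\|\le3\mathfrak e_0$. Summing the increments proves the claim. $\square$

## B Appendix: Proofs of Section 4

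**Proof of Theorem 4.1.** Both $\mathcal A_p$ and $\Gamma_p$ are homogeneous of degree $-1$ in $r$, and $w$ is unchanged when $r$ is rescaled. It therefore suffices to prove two implications.

*If an estimator satisfies $(\mathbb E_\theta\|\hat\theta-\theta\|^p)^{1/p}\le r_\alpha$ on every $K_\alpha$, then $\Gamma_p(r,1)\le8e$.*

Clearly $R(K_\alpha)\le r_\alpha$. Let $r_\alpha\le r_\beta$, and take $\theta\in K_\alpha$ and $\theta'\in K_\beta$ with $|A(\theta-\theta')|^2\le\varepsilon p\log(er_\beta/r_\alpha)$. Suppose that $d:=\|\theta-\theta'\|>4r_\beta$, and let $S:=\{\|\hat\theta-\theta\|\ge d/2\}$. By Markov's inequality, $P_\theta(S)\le(2r_\alpha/d)^p$ and $P_{\theta'}(S)\ge1/2$. Now (2.3) gives $1/4\le(2e\,r_\beta/d)^p$. Hence $d\le8e\,r_\beta$.

*If $\Gamma_p(r,w)\le1$, then $\mathcal A_p(r)\le C$.*

For each integer $i$, divide the classes with $2^{i-1}<r_\alpha\le2^i$ into at most $w$ chains. Replace each chain by its union, and say that this union has *level* $i$. We obtain a countable family $(K_a)$ of pairwise intersecting convex sets. Its levels are bounded below, and each level carries at most $w$ sets.

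A finite subset of a set $K_a$ of level $i$ lies in one of the original classes of its chain. So (2.4) gives $Q(K_a)\le8\cdot2^i$, and we take $\rho_a:=9\cdot2^i$.

Let $K_a$ and $K_b$ have levels $i$ and $j$. Put $k:=|i-j|$ and $s_k:=p(1+k)+\log w$. For original classes in the two chains, the ratio of the larger rate to the smaller is at least $1\vee2^{k-1}$. Moreover $\log\big(e(1\vee2^{k-1})\big)\ge(1+k)/2$. The hypothesis therefore gives $\omega_{K_a,K_b}(\varepsilon s_k/2)\le2^{i\vee j}$. By (2.1),
$$\omega_{K_a,K_b}(\varepsilon t)\le2^{i\vee j}\,(1\vee2t/s_k)^{1/2}\qquad\text{for all }t>0. \tag{B.1}$$

Run the procedure of Section 3.1 with the antisymmetric choice
$$H_{ab}:=\operatorname{sign}(j-i)\,\big(2k+2\log(3w)+10pk\big).$$
Fix $\theta\in K_a$ and $x\ge1$. Put $q_b:=k+\log(3w)$, so that $\sum_be^{-q_b}\le\frac13\sum_{j\in\mathbb Z}e^{-|j-i|}<1$. The numbers $t_b$ of Proposition 3.2 behave as follows.

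- If $j>i$, then $t_b=49x-80pk$. Thus $t_b>0$ forces $2^{j-i}\le e^{x/(2p)}$, and $t_b\le49x$.
- If $j\le i$, then $t_b\le49x+32q_b+80pk\le49x+112s_k$.

Since $s_k\ge p$, in both cases $t_b/s_k\le112+49x/p$. Proposition 3.2 and (B.1) show that, with probability at least $1-6e^{-x}$,
$$\|\hat\theta-\theta\|\le C\,2^i\,e^{x/(2p)}(1+x/p)^{1/2}\le2C\,2^i\,e^{3x/(4p)}.$$
Put $Z:=\big(\|\hat\theta-\theta\|/(2C\,2^i)\big)^p$. Then $P_\theta(Z>z)\le6z^{-4/3}$ for $z\ge e^{3/4}$, and so $\mathbb E_\theta Z\le21$. Every original class $K_\alpha$ lies in a set whose level satisfies $2^i<2r_\alpha$. This completes the proof. $\square$

**Proof of Corollary 4.2.** Write $R_\alpha=R(K_\alpha)$ and $L_\alpha=\log(eR_\alpha/R_0)$. By (2.1) and (2.4), $R_0\le r_\alpha^\star\lesssim R_\alpha\sqrt{L_\alpha}$.

Let $r^\star_\alpha\le r^\star_\beta$. If $K_\alpha\subset K_\beta$, then $\omega_{\alpha\beta}\le\omega_{K_\beta}$ and $\log(er^\star_\beta/r^\star_\alpha)\lesssim L_\beta$. If instead $K_\beta\subset K_\alpha$, then $r^\star_\alpha=r^\star_\beta$ and the roles of the two classes can be exchanged. Hence $\Gamma_1(r^\star,1)\lesssim1$, and Theorem 4.1 gives the first claim.

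For the converse, let $s$ be the maximal risk of the estimator on $K_\alpha$. Then $s\ge R_\alpha$, and necessarily $M\ge1$. Apply the first implication in the preceding proof to the classes $K_0$ and $K_\alpha$, with rates $MR_0\le Ms$. It gives $\omega_{K_0,K_\alpha}(\varepsilon L_\alpha)\le8eMs$. Finally, $0\in K_0$, and $(\theta-\theta')/2\in K_\alpha$ for all $\theta,\theta'\in K_\alpha$. Hence $\omega_{K_\alpha}\le2\omega_{K_0,K_\alpha}$, and the claim follows. $\square$

**Proof of Theorem 4.3.** We have $\kappa>0$, since otherwise the classes would have diameter zero. Put $\eta:=\kappa^{2/3}/2$ and split the data by (2.2). By scaling and separability, there are estimators $u_\alpha$ based on $Y'$, with countably many values, whose root mean squared error on $K_\alpha$ is at most $(1+\eta)(1-\eta)^{-1/2}S_\alpha$.

*Step 1: linear functionals.* Let $\|z\|=1$ and $\varepsilon':=\varepsilon/\eta$. Consider the estimation of $(z,\theta)$ from $Y''$, that is, the seminorm $|(z,\cdot)|$. Its moduli are at most those of $\|\cdot\|$.

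We bound its minimax risk by the argument of Donoho (1994). Let $F\subset K_\alpha$ be finite and $G:=\operatorname{conv}F-\operatorname{conv}F$. With the best constant term, the affine estimator with linear part $\langle h,Y''\rangle$ has risk on $F$ at most
$$\max_{d\in G}\Big\{\tfrac12\big[(z,d)-\langle h,Ad\rangle\big]+\sqrt{\varepsilon'}\,|h|\Big\}.$$
The expression in braces is affine in $d$ and convex in $h$, and $G$ is a polytope. By the minimax theorem, the infimum over $h$ equals
$$\tfrac12\max\{(z,d):d\in G,\ |Ad|^2\le4\varepsilon'\}\le\omega_{\alpha\alpha}(\varepsilon').$$
By Theorem 3.3 and (2.1), the minimax risk for the functional over $K_\alpha$ is therefore at most $C\kappa\eta^{-1/2}S_\alpha$.

Apply Theorem 4.1 to this seminorm and the noise level $\varepsilon'$, with $r_\alpha=S_\alpha$, $w=J$ and $p=2\log(eJ)$. By (2.1) and the definition of $\kappa$, we have $\Gamma_p(r,J)\lesssim\kappa\eta^{-1/2}$. We obtain a real-valued estimator $\hat L_z$, based on $Y''$, with
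$$\big(\mathbb E_\theta|\hat L_z-(z,\theta)|^p\big)^{1/p}\le C\kappa\eta^{-1/2}S_\alpha\qquad\text{for all }\alpha\text{ and }\theta\in K_\alpha. \tag{B.2}$$

*Step 2: selection.* We compare the estimators through pairwise linear functionals, an idea used by Goldenshluger (2009). If $\|u_\alpha-u_\beta\|>0$, put $z:=(u_\beta-u_\alpha)/\|u_\beta-u_\alpha\|$ and
$$\tau_{\alpha\beta}:=\Big(z,\theta-\frac{u_\alpha+u_\beta}2\Big)=\frac{\|\theta-u_\alpha\|^2-\|\theta-u_\beta\|^2}{2\|u_\alpha-u_\beta\|}.$$
Let $\hat\tau_{\alpha\beta}$ be obtained by replacing $(z,\theta)$ with $\hat L_z$. If $\|u_\alpha-u_\beta\|=0$, set both quantities to zero.

Put $\Delta:=\max_{\alpha,\beta}|\hat\tau_{\alpha\beta}-\tau_{\alpha\beta}|$. Condition on the estimators $u_\alpha$ and apply (B.2). Since $J^{2/p}\le e$ and $p\ge2$,
$$(\mathbb E_\theta\Delta^2)^{1/2}\le C\kappa\eta^{-1/2}S_\alpha\qquad\text{for }\theta\in K_\alpha .$$

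Let $\hat\alpha$ minimise $\max_\beta\hat\tau_{\alpha\beta}$, and let $\alpha^\circ$ minimise $\|u_\alpha-\theta\|$. Since $\tau_{\alpha^\circ\beta}\le0$ for all $\beta$,
$$\tau_{\hat\alpha\alpha^\circ}\le\max_\beta\hat\tau_{\hat\alpha\beta}+\Delta\le\max_\beta\hat\tau_{\alpha^\circ\beta}+\Delta\le2\Delta .$$
As $\|u_{\hat\alpha}-u_{\alpha^\circ}\|\le\|u_{\hat\alpha}-\theta\|+\|u_{\alpha^\circ}-\theta\|$, this implies
$$\|u_{\hat\alpha}-\theta\|\le\|u_{\alpha^\circ}-\theta\|+4\Delta .$$
By Minkowski's inequality, the root mean squared error of $u_{\hat\alpha}$ on $K_\alpha$ is at most $(1+C\eta+C\kappa\eta^{-1/2})S_\alpha$. The choice of $\eta$ gives the assertion. $\square$

**Proof of Corollary 4.4.** Choose $J$ members of the family that form an $\varepsilon^2$-net for the Hausdorff distance, with $\log J=O(|\log\varepsilon|)$. Also $\log(eS_\beta/S_\alpha)=O(|\log\varepsilon|)$ uniformly. By (2.1) and the hypothesis, the number $\kappa$ of this finite family tends to zero. So Theorem 4.3 applies to it.

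Every estimator may be projected onto the closed ball containing the classes, without increasing its loss. If two parameters in this ball satisfy $\|\theta-\theta'\|\le2\varepsilon^2$, then $P_\theta$ and $P_{\theta'}$ are at total variation distance $O(\varepsilon^{3/2})$. The mean squared errors of a projected estimator at these two points thus differ by $O(\varepsilon^{3/2})$. Consequently, both the maximal and the minimax mean squared error change by $O(\varepsilon^{3/2})$ when a class is replaced by its neighbour in the net. This is $o(S_\alpha^2)$, uniformly in $\alpha$. $\square$
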